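\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Flag singular integrals in $n$ parameters]{Flag singular integrals in any number
of parameters: $T1$, paraproducts and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
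We determine, for every $n$, which $n$-parameter Journ\'e operators are bounded with all
flag $A_p$ weights. They are exactly those that satisfy an off-diagonal $L^2$ estimate on
pairs of rectangles. No condition on partial adjoints and no flag type smoothness is needed.
We also prove the full flag $T1$ representation theorem, with all paraproducts, for every
$n$ and in a single dyadic lattice. Flag weighted bounds for non-convolution operators were
known for $n=2$ under $\BMO$ conditions on the partial adjoints, and for $n=3$ in the
cancellative case. An example shows that our result covers more operators already for $n=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\R^d=\R^{d_1}\times\dots\times\R^{d_n}$ and $V_m=\R^{d_m}\times\dots\times\R^{d_n}$.
The chain $V_n\subset\dots\subset V_1$ is a flag. The model flag singular integral is a
composition of $n$ Riesz transforms, the $m$th of which acts along $V_m$. Its geometry is
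that of the \emph{flag rectangles}, the products of cubes $R=R^1\times\dots\times R^n$ with
$\ell(R^1)\le\dots\le\ell(R^n)$. The associated Muckenhoupt class $A_{p,F}$ is defined by
\[
 [w]_{A_{p,F}}:=\sup_{R\text{ flag}}\la w\ra_R\la w^{-1/(p-1)}\ra_R^{p-1}<\infty,
 \qquad \la w\ra_R:=\frac1{|R|}\int_Rw.
\]
For $n\ge2$ it is larger than the product $A_p$ class, and one asks which singular integrals
satisfy
\begin{equation}\label{eq:goal}
 \|Tf\|_{L^p(w)}\le C\|f\|_{L^p(w)},\qquad 1<p<\infty,\quad w\in A_{p,F}.
\end{equation}
Here, and whenever we refer to \eqref{eq:goal}, the constant may depend on $w$ only through
an upper bound for $[w]_{A_{p,F}}$.

Flag kernels go back to M\"uller, Ricci and Stein \cite{MRS}, and their convolution theory
was built in \cite{NRS,NRSW}. Weighted bounds for convolution operators are due to Wu
\cite{Wu}. See \cite{HLWW} for recent work on flag square functions.

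The closest earlier work is that of Foster, Li and Martikainen \cite{FLM}, who treat
non-convolution operators. Their main theorem writes $T$ as an average of dyadic model
operators and deduces \eqref{eq:goal} in two cases.
\begin{enumerate}
\item $n=2$, the operator satisfies flag kernel estimates and weak boundedness and diagonal
$\BMO$ conditions, and $T1$, $T^*1$, $T_11$, $T_1^*1$ lie in flag versions of product
$\BMO$. Here $T_1$ is the first partial adjoint.
\item $n=3$, the kernel and weak boundedness conditions hold, and $T$ is cancellative, so
that no paraproducts occur.
\end{enumerate}
They expect the full theorem to hold for all $n$, as it does in the product setting
\cite{Jo,Ma,Ou}. We confirm this. Such an extension does not yet identify the operators that
satisfy \eqref{eq:goal}, for two reasons. First, Journ\'e \cite{Jo} showed that a bounded
product operator can have an unbounded partial adjoint, so the conditions on $T_11$ and
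$T_1^*1$ are suspect. For bi-parameter product weights R.~Fefferman \cite{Fe1,Fe2} did not
need them. Second, it is not clear how much of the flag kernel estimates the weights really
require. We settle both points.

\subsection{The operators that respect flag weights}
Fix a dyadic lattice in each $\R^{d_i}$. Let $I,J$ be dyadic rectangles of the same shape,
meaning that $\ell(I^i)=\ell(J^i)=:\ell_i$ for all $i$. Let $L_i$ be the least integer power
of two with $L_i\ge\ell_i$ and $L_i\ge\dist(I^j,J^j)$ for all $j\le i$, and put
\[
 \mu(I,J):=\prod_{i=1}^n(\ell_i/L_i)^{d_i}.
\]
If $I$ is flag, then $\mu(I,J)\sim|I|/|K|$, where $K$ is a smallest flag rectangle containing
$I\cup J$. A \emph{Journ\'e operator} is an $L^2$ bounded singular integral with the usual
$n$-parameter product kernel estimates (Definition \ref{def:journe}). Its partial adjoints
may be unbounded.

\begin{mainthm}\label{thm:char}
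Let $n\ge1$ and let $T$ be an $n$-parameter Journ\'e operator. Then $T$ satisfies
\eqref{eq:goal} if and only if for every $\eps\in(0,1)$ there is $C_\eps$ such that
\begin{equation}\label{eq:off}
 \|1_JT1_I\|_{L^2\to L^2}\le C_\eps\,\mu(I,J)^{1-\eps}
\end{equation}
for all dyadic rectangles $I,J$ of the same shape.
\end{mainthm}

Condition \eqref{eq:off} concerns size only. Flag kernels satisfy it with $\eps=0$
(Proposition \ref{prop:journe}). Thus their extra decay is, up to $\eps$, forced by the
weights, and no flag type smoothness is needed. The role of kernel decay for a smaller family
of rectangles was examined earlier in the Zygmund setting in \cite{HLMV}.

\subsection{The dyadic flag $T1$ representation theorem}
The next theorem does not presuppose boundedness. It concerns \emph{flag forms}
(Definition \ref{def:form}). These are bilinear forms that satisfy the Haar coefficient
version of the kernel, weak boundedness and diagonal $\BMO$ conditions. For
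$S\subset[n]:=\{1,\dots,n\}$, the partial adjoint $T_S$ exchanges the input and output
variables with index in $S$. The flag paraproduct $\Pi_T$ is built from flag Haar
coefficients of the functions $T_S1$, which we call its symbols. Membership in $\BMO_F$ means
that the flag Haar coefficients satisfy the Carleson condition \eqref{eq:car}.

\begin{mainthm}\label{thm:T1}
Let $n\ge1$ and let $T$ be an $n$-parameter flag form. For finite linear combinations $f,g$
of flag Haar functions,
\begin{equation}\label{eq:rep}
 T(f,g)=\Pi_T(f,g)+\sum_{\emptyset\ne A\subset[n]}\ \sum_{k\in\N^A}\mathcal Q_{A,k}(f,g),
\end{equation}
where the $\mathcal Q_{A,k}$ are the flag shifts \eqref{eq:shift}. For each $w\in A_{2,F}$
there is $\gamma>0$ such that
$|\mathcal Q_{A,k}(f,g)|\lesssim2^{-\gamma\max_ik_i}\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}$.
Moreover:
\begin{enumerate}
\item[(a)] The following are equivalent: $T$ is bounded on $L^2$; $\Pi_T$ is bounded on
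$L^2$; $T$ satisfies \eqref{eq:goal}.
\item[(b)] These properties hold if the symbols of $\Pi_T$ satisfy the Carleson condition.
\item[(c)] These properties imply that $T1,T^*1\in\BMO_F$.
\end{enumerate}
In particular, if all $T_S$ are flag forms, then all of them satisfy \eqref{eq:goal} if and
only if $T_S1\in\BMO_F$ for all $S$.
\end{mainthm}

Part (b) contains the weighted bounds in both cases of \cite{FLM}
(Proposition \ref{prop:FLM}). Part (a) goes beyond them even in two parameters.

\begin{maincor}\label{cor:bipar}
Every $L^2$ bounded bi-parameter flag singular integral in the sense of
\cite[Section 4.3]{FLM} satisfies \eqref{eq:goal}. There is such an operator for which the
$\BMO$ assumption of \cite{FLM} on $T_11$ fails.
\end{maincor}

We make no claim about the sharp dependence on $[w]_{A_{p,F}}$. Nor do we reduce the
boundedness of $\Pi_T$ to a Carleson condition: already the norm of a mixed bi-parameter
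paraproduct depends on the signs of its coefficients, see Shaabani \cite{Sh}.

\subsection{The method}
We take two things from \cite{FLM}: the flag Haar multiresolution, and the rule that a
paraproduct correction is made in a parameter only when its scale exceeds the distances met
in the earlier parameters. Expansions over cubes of equal size come from Beylkin, Coifman and
Rokhlin \cite{BCR} and Figiel \cite{Fi}, and the corrected Haar functions from \cite{GH}.
Operator-valued shifts were used in the product setting in \cite{HMV}.

The main difference from \cite{FLM} is that we never separate the different types of
paraproducts, since they can be unbounded when their sum is bounded. The sum is a local
operator, and for local operators $L^2$ boundedness already implies all flag weighted bounds
(Lemma \ref{lem:local}). The proof of this sorts rectangles by the size of the weight, as
R.~Fefferman does in \cite{Fe1}, and uses the major subsets of Frazier and Jawerth \cite{FJ}.
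We state the result in terms of $A_1$ majorants. In that form it can be averaged over the
remaining variables, and one estimate then covers all shifts and partial paraproducts
(Theorem \ref{thm:shift}). An induction on $n$ completes the argument.

\section{Preliminaries on flag weights and maximal functions}

Distances are measured in the maximum norm. We write $\la f,g\ra=\int fg$ and take adjoints
with respect to this pairing. For $A\subset[n]$ the space $\R^A=\prod_{i\in A}\R^{d_i}$
inherits the order of the variables, so all definitions and results apply to it. Implicit
constants may depend on the dimensions, on the exponents and on upper bounds for the weight
characteristics.

Let $M_F$ be the maximal operator over flag rectangles. We write $u\in A_{1,F}$ if
$\la u\ra_R\le\Lambda\essinf_Ru$ for all flag rectangles $R$, and $[u]_{A_{1,F}}$ is the best
$\Lambda$. Two observations from \cite[Section 2]{FLM} hold for every $n$. First, let
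$w\in A_{p,F}$, $1\le p<\infty$. By Lebesgue differentiation, almost every \emph{slice}
$w(x_1,\dots,x_{m-1},\cdot)$ lies in $A_p(V_m)$, with no larger characteristic. Second, if
$M_m$ is the Hardy--Littlewood maximal operator along $V_m$, then
\begin{equation}\label{eq:iter}
 M_Ff\le M_1M_2\cdots M_nf.
\end{equation}
Indeed, for $x\in R$ we have $\la|f|\ra_R\le\la M_nf\ra_{R'}$, where $R'\ni x$ is obtained by
shrinking $R^n$ to a subcube of side $\ell(R^{n-1})$. The last two factors of $R'$ form a
cube in $V_{n-1}$, and we iterate.

\begin{lem}\label{lem:weights}
Let $1<p<\infty$ and $w\in A_{p,F}$.
\begin{enumerate}
\item[(a)] $M_F$ is bounded on $L^p(w)$ and on $L^p(w;\ell^2)$.
\item[(b)] Every nonzero $f\in L^p(w)$ has a majorant $\mathcal Rf\ge|f|$ with
$\|\mathcal Rf\|_{L^p(w)}\le2\|f\|_{L^p(w)}$ and $[\mathcal Rf]_{A_{1,F}}\lesssim1$.
\item[(c)] For each $\Lambda$ there is $s\in(1,2)$ such that $[u]_{A_{1,F}}\le\Lambda$ implies
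$[u^s]_{A_{1,F}}\lesssim1$.
\end{enumerate}
The same holds if only dyadic flag rectangles are used throughout.
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:iter} and the one-parameter estimates on slices. For (b) take
Rubio de Francia's series $\sum_{j\ge0}(2\|M_F\|)^{-j}M_F^j|f|$. For (c), the one-parameter
reverse H\"older inequality on slices gives $M_m(u^s)\lesssim u^s$ for each $m$, and we apply
\eqref{eq:iter}.
\end{proof}

By (a), flag rectangles form a Muckenhoupt basis, so extrapolation is available
\cite[Theorem 3.9]{CMP}: the case $p=2$ of \eqref{eq:goal} implies \eqref{eq:goal} for all $p$.

\section{Basic dyadic flag multiresolutions}

\subsection{Martingale differences and Haar functions}
A \emph{scale} is an integer power of two. Let $E^i_t$ average in $x_i$ over the dyadic cubes
of side $t$, and put
\[
 E^{\ge m}_t=\prod_{i\ge m}E^i_t,\qquad \Delta^m_t=E^{\ge m}_{t/2}-E^{\ge m}_t.
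\]
All these operators commute. For $\mathcal F\subset[n]$ and a vector of scales
$t=(t_m)_{m\in\mathcal F}$, let $\Delta_t=\prod_{m\in\mathcal F}\Delta^m_{t_m}$. The
one-parameter dyadic square function estimate holds in both directions for dyadic $A_p$
weights \cite{Wi}, and for $\ell^2$-valued functions by Khintchine's inequality. Applying it
on slices, once for each $m\in\mathcal F$, gives
\begin{equation}\label{eq:LP}
 \|f\|_{L^p(w)}\sim\Big\|\Big(\sum_t|\Delta_tf|^2\Big)^{1/2}\Big\|_{L^p(w)}
\end{equation}
for $1<p<\infty$ and all dyadic flag $A_p$ weights.

For a dyadic cube $I\subset\R^{d_i}$ let $h_I^\eta$, $\eta\in\{0,1\}^{d_i}$, be the $L^2$
normalized Haar functions. Thus $h_I^0=|I|^{-1/2}1_I$, and the others are cancellative, that
is, they have integral zero. The \emph{blocks} of a flag rectangle $R$ are the level sets of
$i\mapsto\ell(R^i)$. A \emph{flag Haar function} is a product $h=\bigotimes_ih^{\eta_i}_{R^i}$,
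where $R=R(h)$ is a dyadic flag rectangle and $\eta_j\ne0$ whenever $j$ is the last index of
a block.

On the range of $\Delta^{m+1}_{t_{m+1}}$, the operator $\Delta^m_{t_m}$ equals
$E^m_{t_m/2}-E^m_{t_m}$, $E^m_{t_m/2}$ or $0$, according as $t_m<t_{m+1}$, $t_m=t_{m+1}$ or
$t_m>t_{m+1}$. So for $\mathcal F=[n]$ the operator $\Delta_t$ projects onto the span of the
flag Haar functions with side lengths $t$, and these functions form an orthonormal basis.
Since $|\la f,h\ra||h|\le M_F\Delta_tf$, with the dyadic maximal operator, \eqref{eq:LP} and
Lemma \ref{lem:weights}(a) give
\begin{equation}\label{eq:SF}
 \|f\|_{L^p(w)}\sim\Big\|\Big(\sum_h|\la f,h\ra|^2\frac{1_{R(h)}}{|R(h)|}\Big)^{1/2}\Big\|_{L^p(w)}.
\end{equation}

A \emph{step function} is a finite linear combination of indicators of dyadic rectangles. A
\emph{test function} is a step function with $E^n_tf=0$ for large $t$, or equivalently a
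finite linear combination of flag Haar functions. Test functions are dense in $L^p(w)$. The
norm $\|T\|$ of a bilinear form is its $L^2\times L^2$ norm on test functions.

\subsection{Flag resolutions of bilinear forms}
A \emph{pair over} $A\subset[n]$ is $P=(\varphi,\psi)$, where
\[
 \varphi=\bigotimes_{i\in A}h^{\eta_i}_{I^i},\qquad
 \psi=\bigotimes_{i\in A}h^{\kappa_i}_{J^i},\qquad \ell(I^i)=\ell(J^i)=\ell_i.
\]
We call $\eta,\kappa$ its signatures. Put $c_i=1$ if $(\eta_i,\kappa_i)\ne(0,0)$, and $c_i=0$
otherwise. The pair is \emph{admissible} if $I$ is flag and $c_j=1$ for the last index $j$ of
each block. The products $\varphi\otimes\psi$ of the admissible pairs over $[n]$ are exactly
the flag Haar functions of $\prod_i\R^{2d_i}$. If $f,g$ are test functions, so is
$f\otimes g$. Hence every bilinear form $T$ on step functions has the finite expansion
\begin{equation}\label{eq:BCR}
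 T(f,g)=\sum_{(\varphi,\psi)\text{ admissible over }[n]}T(\varphi,\psi)\la f,\varphi\ra\la g,\psi\ra.
\end{equation}

\section{Flag kernels and coefficient estimates}

\subsection{Flag decay}
Fix $\alpha\in(0,1]$. For a pair $P$ over $A$ and $i\in A$, let $\delta_i=\dist(I^i,J^i)$ and
write $I^i=J^i+\nu_i\ell_i$ with $\nu_i\in\mathbb Z^{d_i}$. Let $L_i=2^{k_i}\ell_i$ be the
least scale with $L_i\ge\ell_i$ and $L_i\ge\delta_j$ for all $j\in A$, $j\le i$. We call
$k=(k_i)_{i\in A}$ the \emph{complexity} of $P$ and write $|k|=\max_ik_i$. Set
\[
 \mu(P)=\prod_{i\in A}\Big(\frac{\ell_i}{L_i}\Big)^{d_i},\qquad
 \lambda(P)=\prod_{i\in A}\Big(\frac{\ell_i}{\ell_i+\delta_i}\Big)^{d_i+\alpha c_i}.
\]

\begin{defn}
A family of numbers $a_P$, indexed by pairs, has \emph{flag decay} if $|a_P|\le C\lambda(P)$
and $|a_P|\le C_\eps\mu(P)^{1-\eps}$ for every $\eps\in(0,1)$.
\end{defn}

For $0<\theta\le\theta_*:=\min\{1/4,\alpha/(2d)\}$ put
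\[
 \omega_\theta(P)=\mu(P)^{1-\theta-\theta^2}\lambda(P)^\theta.
\]
A geometric mean of the two bounds, with $\eps=\theta^2$, shows that flag decay implies
$|a_P|\le C_\theta\omega_\theta(P)$ for every such $\theta$. Pairs $P,P'$ over disjoint sets
have a tensor product $P\otimes P'$. Passing to it can only increase each $L_i$, so
\begin{equation}\label{eq:submult}
 \mu(P\otimes P')\le\mu(P)\mu(P'),\qquad
 \omega_\theta(P\otimes P')\le\omega_\theta(P)\omega_\theta(P').
\end{equation}

\begin{lem}\label{lem:decay}
Let $q\ge1$, $0<\theta\le\min\{1/(4q),\alpha/(2d)\}$ and $k\in\N^A$, and put
$\mathcal N_k=\{\nu:|\nu_i|\le2^{k_i+1}\text{ for }i\in A\}$. There is a function $m_k$ on
$\mathcal N_k$ such that every admissible pair of complexity $k$ has $\nu\in\mathcal N_k$, and
\[
 \omega_\theta(P)\le\frac{m_k(\nu)}{\#\mathcal N_k},\qquad
 \Big(\frac1{\#\mathcal N_k}\sum_{\nu\in\mathcal N_k}m_k(\nu)^q\Big)^{1/q}
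 \lesssim2^{-\theta\alpha|k|/2}.
\]
In particular, for admissible pairs with fixed scales and signatures,
$\sum_\nu\omega_\theta(P)<\infty$.
\end{lem}

\begin{proof}
We have $\ell_i+\delta_i=\ell_i\max\{1,|\nu_i|\}$ and $\delta_i\le L_i$. Hence
$\nu\in\mathcal N_k$, and $\mu(P)\sim1/\#\mathcal N_k$. Within a block $k_i$ is
non-decreasing, so $|k|=k_j$ for the last index $j$ of some block, and there $c_j=1$. Therefore
\[
 \frac{\omega_\theta}{\mu}=\mu^{-\theta^2}\Big(\frac\lambda\mu\Big)^\theta
 \lesssim2^{\theta^2d|k|-\theta\alpha|k|}
 \prod_{i\in A}\Big(\frac{2^{k_i}}{1+|\nu_i|}\Big)^{\theta(d_i+\alpha)}.
\]
Let $m_k$ be a constant multiple of the right-hand side. Since
$q\theta(d_i+\alpha)\le d_i/2$, the $q$th power of the product has bounded average over
$\mathcal N_k$. Also $\theta^2d\le\theta\alpha/2$. For the last claim take $q=1$ and sum
over $k$.
\end{proof}

\subsection{Symbols and flag forms}
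Let $T$ be a bilinear form on step functions, let $P=(\varphi,\psi)$ be a pair over $A$, and
put $D=[n]\setminus A$. We obtain a form on $\R^D$,
\[
 T_P(F,G)=T(\varphi\otimes F,\psi\otimes G).
\]
For $A=[n]$ this is the number $T(\varphi,\psi)$. Suppose that
\begin{equation}\label{eq:scalar}
 |T(\varphi,\psi)|\le C\omega_\theta(P)\quad\text{for all admissible pairs over }[n]
 \text{ and some }\theta\le\theta_*.
\end{equation}
For admissible $P$ over $A$, let $\mathcal W(P)$ consist of the dyadic flag rectangles
$R\subset\R^D$ such that, for $i\in D$ and $a\in A$,
\[
 \ell(R^i)>L_a\ \text{ if }a<i,\qquad \ell(R^i)<\ell_a\ \text{ if }a>i.
\]
Let $h$ be a flag Haar function on $\R^D$ with $R=R(h)\in\mathcal W(P)$. Let $S\subset D$ be
a union of blocks of $R$, put $S^c=D\setminus S$, and factor $h=h_S\otimes h_{S^c}$ and
$R=R_S\times R_{S^c}$. We define the \emph{symbol}
\begin{equation}\label{eq:symbol}
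 b_P^S(h)=\sum_{R'}T\big(\varphi\otimes h_S\otimes1_{R'_{S^c}},\
 \psi\otimes1_{R'_S}\otimes h_{S^c}\big),
\end{equation}
where $R'$ runs over the dyadic rectangles of the same shape as $R$. Each term is a fixed
multiple of the coefficient of an admissible pair over $[n]$. So the sum converges absolutely
by Lemma \ref{lem:decay}. For all other $h$ and $S$ we set $b_P^S(h)=0$. When $A=\emptyset$,
the sum \eqref{eq:symbol} is our definition of $\la T_S1,h\ra$. The Carleson norm of a
sequence is given by
\begin{equation}\label{eq:car}
 \|b\|_{\Car}^2=\sup_{0<|\Omega|<\infty}\frac1{|\Omega|}\sum_{h:\,R(h)\subset\Omega}|b(h)|^2.
\end{equation}

\begin{defn}\label{def:form}
A bilinear form on step functions is a \emph{flag form} if at least one of the following
conditions holds.
\begin{enumerate}
\item[(K1)] \emph{Testing version.} The numbers $T(\varphi,\psi)$, for admissible pairs over
$[n]$, have flag decay. So do the numbers $\max_S\|b_P^S\|_{\Car}$, for admissible pairs over
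the sets $\emptyset\ne A\subsetneq[n]$.
\item[(K2)] \emph{Operator version.} The numbers $\|T_P\|$, for all pairs over all nonempty
$A\subset[n]$, have flag decay.
\end{enumerate}
\end{defn}

Pairs with $I=J$ are included, and they encode weak boundedness. Remark \ref{rem:K} compares
the two versions.

\subsection{Operators that give flag forms}

\begin{defn}\label{def:journe}
A bounded operator $T$ on $L^2(\R^d)$ is a \emph{Journ\'e operator} if for each nonempty
$B\subset[n]$ there is a kernel $K_B(x,y)$, $x,y\in\R^B$, with values in the bounded operators
on $L^2(\R^{[n]\setminus B})$, such that the following hold. First,
\begin{equation}\label{eq:kernel}
 \la T(f\otimes F),g\otimes G\ra=\iint f(y)g(x)\la K_B(x,y)F,G\ra\,dy\,dx
\end{equation}
for bounded compactly supported $f,g$ whose supports are separated in every variable $i\in B$.
Second, $\|K_B(x,y)\|\le C\prod_{i\in B}|x_i-y_i|^{-d_i}$. Third, if for each $i$ in a subset
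of $B$ we take a difference in $x_i$ or in $y_i$, with step $|z_i|\le|x_i-y_i|/2$, then this
bound gains the factor $(|z_i|/|x_i-y_i|)^\alpha$ for each such $i$.

We say that $T$ has a \emph{flag kernel} if, in addition, \eqref{eq:kernel} holds as soon as
the supports are separated in the variable $\min B$, and
\[
 \|K_B(x,y)\|\le C\prod_{i\in B}\Big(\max_{j\in B,\,j\le i}|x_j-y_j|\Big)^{-d_i}.
\]
\end{defn}

\begin{prop}\label{prop:journe}
A Journ\'e operator that satisfies \eqref{eq:off} satisfies \textup{(K2)}. A Journ\'e operator
with a flag kernel satisfies \eqref{eq:off}, even with $\eps=0$.
\end{prop}

\begin{proof}
Let $P$ be a pair over $A$, and let $P'$ be its restriction to $B=\{i\in A:\delta_i>0\}$.
Then $\|T_P\|\le\|T_{P'}\|$ and $\lambda(P)=\lambda(P')$. If $B$ is empty, these are bounded
by $\|T\|$ and equal to $1$, respectively. Otherwise $\delta_i\ge\ell_i$ on $B$. In
\eqref{eq:kernel} we subtract the value at the centre of a cube carrying a cancellative
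function, in each variable with $c_i=1$. This gives $\|T_{P'}\|\lesssim\lambda(P')$.

Next let $F,G$ be test functions on $\R^D$. Their supports are covered by at most $2^d$ large
dyadic rectangles of one shape. We apply \eqref{eq:off} to each of the resulting pairs of
rectangles in $\R^d$ and use \eqref{eq:submult}. This gives
$\|T_P\|\lesssim C_\eps\mu(P)^{1-\eps}$.

For the second claim let $B=\{i:\max_{j\le i}\delta_j\ge\ell_i\}$. If $B$ is empty, then
$\mu(I,J)=1$. Otherwise $B$ contains every $j$ with $\delta_j>0$, and $\delta_{\min B}>0$. By
the Cauchy--Schwarz inequality,
\[
 \|1_JT1_I\|_{L^2\to L^2}\le C\prod_{i\in B}\Big(\frac{\ell_i}{\max_{j\le i}\delta_j}\Big)^{d_i}
 \lesssim\mu(I,J).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:FLM}
A bi-parameter flag singular integral of \cite{FLM} with the flag weak boundedness and
diagonal $\BMO$ properties satisfies \textup{(K1)}. Under the product $\BMO$ assumptions of
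\cite{FLM}, its symbols for $A=\emptyset$ are Carleson sequences. A cancellative tri-parameter
flag Calder\'on--Zygmund operator of \cite{FLM} satisfies \textup{(K1)}, and all its symbols
with $A\ne[n]$ vanish.
\end{prop}

\begin{proof}
Let $\alpha$ be the least H\"older exponent. For both classes,
\cite[Sections 7.1.1 and 7.2]{FLM} show that admissible pairs over $[n]$ satisfy
\[
 |T(\varphi,\psi)|\lesssim\mu(P)\prod_i\Big(\frac{\ell_i}{\ell_i+\delta_i}\Big)^{\alpha c_i}
 \lesssim\min\{\mu(P),\lambda(P)\}.
\]
Let $n=2$. By \cite[Section 7.1.2]{FLM}, for an admissible pair over $\{1\}$ the sums
\eqref{eq:symbol}, taken for $\ell(R^2)\ge\ell_1$, have Carleson norm $\lesssim\lambda(P)$.
The same holds for pairs over $\{2\}$ and $\ell(R^1)\le\ell_2$. As
$\lambda(P)\lesssim\mu(P)$ when $A$ has one element, (K1) follows. The symbols for
$A=\emptyset$ are the coefficients of $T1,T^*1$ on all flag rectangles and those of
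$T_11,T_1^*1$ on rectangles with $\ell(R^1)<\ell(R^2)$. These are the sequences assumed to be
Carleson in \cite[Section 6.2]{FLM}.

In the tri-parameter case the assumption \cite[Section 6.1.1]{FLM} is as follows. Take two
flag rectangles of the same shape, put $1$ against a cancellative Haar function in one
variable, and put indicators in the other variables. Then the pairing vanishes. In
\eqref{eq:symbol} let $j$ be the last index of a block of $R$. In the other variables, write
all functions in terms of indicators of children. The rectangles remain flag, because later
indices have strictly larger scales. So the sum over the $j$th factor of $R'$ is zero.
\end{proof}

\section{Flag paraproducts}

A \emph{flag paraproduct} on $\R^D$ is a form
\begin{equation}\label{eq:para}
 \Pi(F,G)=\sum_h\sum_Sb^S(h)\Big\la F,h_S\otimes\frac{1_{R_{S^c}}}{|R_{S^c}|}\Big\ra
 \Big\la G,\frac{1_{R_S}}{|R_S|}\otimes h_{S^c}\Big\ra.
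\end{equation}
Here $h$ runs over the flag Haar functions, $R=R(h)$, and $S$ runs over the unions of blocks
of $R$. On test functions the sum is finite. We write $\Pi_P$ for the paraproduct with the
symbols \eqref{eq:symbol}, and $\Pi_T$ for the case $A=\emptyset$. For $A=[n]$ we understand
$\Pi_P$ as multiplication by $T(\varphi,\psi)$.

A \emph{window} $W$ is given by two non-decreasing sequences of scales $r_i\le r_i'$,
$i\in D$. Let $\Pi^W$ be the part of \eqref{eq:para} with $r_i<\ell(R^i)\le r_i'$ for all $i$.

\begin{lem}\label{lem:window}
We have $\|\Pi^W\|_{L^2\to L^2}\le2^{|D|}\|\Pi\|$. For each flag Haar function $h$, the
functions $\Pi^Wh$ and $(\Pi^W)^*h$ are supported in $R(h)$.
\end{lem}

\begin{proof}
The form $\Pi(E^{\ge i}_rF,E^{\ge i}_rG)$ consists of the terms with $\ell(R^i)>r$. Indeed,
these terms are unchanged. In any other term, one of the two functions is cancellative at a
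scale at most $r$ in the last variable of the block of $i$, so the term vanishes. The
averaging operators are contractions and preserve test functions. Taking one difference for
each $i$ proves the bound on test functions. It extends to $L^2$ by density, since for a fixed
step function in either slot $\Pi^W$ has finitely many terms.

Now let a term of \eqref{eq:para} with rectangle $R$ have nonzero pairing with $h$, and put
$R'=R(h)$. Suppose that $\ell(R^i)>\ell(R'^i)$, and let $j$ be the last index of the block of
$R'$ containing $i$. Then $\ell(R^j)\ge\ell(R^i)>\ell(R'^j)$ and $h$ is cancellative in $x_j$,
so the pairing is zero. This contradiction shows that $R\subset R'$.
\end{proof}

\begin{lem}\label{lem:car}
We have $\|b^\emptyset\|_{\Car}+\|b^D\|_{\Car}\lesssim\|\Pi\|\lesssim\max_S\|b^S\|_{\Car}$.
\end{lem}

\begin{proof}
Let $R(h)\subset\Omega$ and let $W$ contain the scales of $R(h)$. By the support property,
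$\Pi^W(1_\Omega,h)=\Pi^W(1,h)=b^\emptyset(h)$. Bessel's inequality and Lemma \ref{lem:window}
now bound $\|b^\emptyset\|_{\Car}$. The sequence $b^D$ is symmetric.

The upper bound is standard, and we recall the proof. The Chang--Fefferman duality \cite{CF}
for sequences states that
\[
 \sum_h|b(h)a(h)|\lesssim\|b\|_{\Car}\|s\|_{L^1},\qquad
 s^2=\sum_h|a(h)|^2\frac{1_{R(h)}}{|R(h)|}.
\]
To see this in $n$ parameters, let $\Omega_j=\{s>2^j\}$. Group $h$ by the last $j$ for which
$\Omega_j$ covers more than half of $R(h)$. The rectangles of a group lie in
$\{M_F1_{\Omega_j}>1/2\}$. By Cauchy--Schwarz, the group contributes
$\lesssim\|b\|_{\Car}2^j|\Omega_j|$.

Fix $S$ and let $a(h)$ be the product of the two pairings in \eqref{eq:para}. Then
\[
 s^2\le\Big(\sum_{h_S}(M_F\la F,h_S\ra)^2\frac{1_{R_S}}{|R_S|}\Big)
 \Big(\sum_{h_{S^c}}(M_F\la G,h_{S^c}\ra)^2\frac{1_{R_{S^c}}}{|R_{S^c}|}\Big),
\]
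where $M_F$ acts in the variables that were not integrated. The functions $h_S$ are
orthonormal, as are the $h_{S^c}$. Hence $\|s\|_{L^1}\lesssim\|F\|_{L^2}\|G\|_{L^2}$.
\end{proof}

The next lemma uses no information about the individual symbols.

\begin{lem}\label{lem:local}
Let $W$ be a window. Suppose that the weights $u,v$ satisfy the $A_1$ inequality, with
constant $\Lambda$, on all dyadic flag rectangles with $\ell(R^i)\le r_i'$ for all $i$. Then,
for $F,G\in L^2$ with $|F|\le u$ and $|G|\le v$,
\[
 |\Pi^W(F,G)|\le C_\Lambda\|\Pi\|\int_{\R^D}uv.
\]
\end{lem}

\begin{proof}
We have $\Pi^W=\sum_Z1_Z\Pi^W1_Z$, where $Z$ runs over the dyadic rectangles with sides
$r_i'$. So it suffices to bound one summand $H$, which has finite rank, by $\int_Zuv$. Replace
$u,v$ by the periodic extensions of their restrictions to $Z$. These are dyadic flag $A_1$
weights with constant $\Lambda$, because a flag rectangle stays flag when its sides are cut
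down to at most $r_i'$. By Lemma \ref{lem:window} we may assume that
$\|H\|_{L^2\to L^2}\le1$. The operator $H$ has the support property of that lemma.

\emph{Step 1.} We claim that for $1<s\le2$ and every dyadic flag $A_1$ weight $\sigma$,
\begin{equation}\label{eq:A1}
 \|Hf\|_{L^s(\sigma)}\lesssim\|H\|_{L^s\to L^s}\|f\|_{L^s(\sigma)}.
\end{equation}
The set $E_R=\{x\in R:\sigma(x)\le2\la\sigma\ra_R\}$ covers at least half of $R$, so
$1_R\le2M_F1_{E_R}$. Let $\mathcal H_j$ consist of the $h$ with
$2^j<\la\sigma\ra_{R(h)}\le2^{j+1}$. By \eqref{eq:SF}, Lemma \ref{lem:weights}(a) and $s\le2$,
\begin{align*}
 \|Hf\|_{L^s(\sigma)}^s
 &\lesssim\int\Big(\sum_h|\la Hf,h\ra|^2\frac{1_{E_{R(h)}}}{|R(h)|}\Big)^{s/2}\sigma\\
 &\le\sum_j2^{j+2}\int\Big(\sum_{h\in\mathcal H_j}|\la Hf,h\ra|^2
 \frac{1_{R(h)}}{|R(h)|}\Big)^{s/2}.
\end{align*}
For $h\in\mathcal H_j$, the rectangle $R(h)$ lies, up to a null set, in
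$\Omega_j=\{\sigma>2^j/[\sigma]_{A_{1,F}}\}$. Hence $\la Hf,h\ra=\la H(1_{\Omega_j}f),h\ra$.
By the unweighted case of \eqref{eq:SF}, the last sum is at most a constant times
\[
 \|H\|_{L^s\to L^s}^s\sum_j2^j\int_{\Omega_j}|f|^s\lesssim\|H\|_{L^s\to L^s}^s\int|f|^s\sigma.
\]

\emph{Step 2.} Let $p>2$ and $0\le\phi\in L^{(p/2)'}$. By \eqref{eq:A1} with $s=2$ and
$\sigma=\mathcal R\phi$,
\[
 \int|Hf|^2\phi\lesssim\int|f|^2\mathcal R\phi\lesssim\|f\|_{L^p}^2\|\phi\|_{L^{(p/2)'}}.
\]
So $\|H\|_{L^p\to L^p}\lesssim1$, and the same holds for $H^*$. By duality,
$\|H\|_{L^s\to L^s}+\|H^*\|_{L^s\to L^s}\lesssim1$ for $1<s<2$.

\emph{Step 3.} Choose $s\in(1,2)$ by Lemma \ref{lem:weights}(c), so that $u^s$ and $v^s$ are
dyadic flag $A_1$ weights. Apply \eqref{eq:A1} to $H$ with $v^s$ and to $H^*$ with $u^s$, and
dualize the second estimate. This gives
\[
 \|vHf\|_{L^s}\lesssim\|vf\|_{L^s},\qquad
 \|u^{-1}Hf\|_{L^{s'}}\lesssim\|u^{-1}f\|_{L^{s'}}.
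\]
By interpolation with change of measure \cite{SW}, at the midpoint, $H$ is bounded on
$L^2(v/u)$. Therefore
\[
 |\la HF,G\ra|\lesssim\|1_ZF\|_{L^2(v/u)}\|1_ZG\|_{L^2(u/v)}\le\int_Zuv.\qedhere
\]
\end{proof}

\section{Flag shifts}

\subsection{Definition}
Let $P$ be an admissible pair over $A$. A block $B$ of $P$ is \emph{free} if its scale exceeds
$L_a$ for every $a\in A$ preceding $B$. The first block is always free. Let $\varphi_B,\psi_B$
be the factors of $\varphi,\psi$ in the variables of $B$. They live on cubes
$I^B,J^B\subset\R^B$, and at least one of them has integral zero. Put
\begin{equation}\label{eq:corr}
 (\wt\varphi_B,\wt\psi_B)=
 \begin{cases}
 (h^0_{I^B}-h^0_{J^B},\ \psi_B)&\text{if }\varphi_B=h^0_{I^B},\\
 (\varphi_B,\ h^0_{J^B}-h^0_{I^B})&\text{if }\psi_B=h^0_{J^B},\\
 (\varphi_B,\psi_B)&\text{otherwise.}
 \end{cases}
\end{equation}
Both new functions have integral zero. Let $\wt\varphi,\wt\psi$ be obtained from
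$\varphi,\psi$ by making this replacement in the free blocks only. For $A\ne\emptyset$ we define
\begin{equation}\label{eq:shift}
 \mathcal Q_{A,k}(f,g)=\sum_P\Pi_P\big(\la f,\wt\varphi\ra_A,\la g,\wt\psi\ra_A\big).
\end{equation}
The sum is over the admissible pairs over $A$ of complexity $k$, and $\la\cdot,\cdot\ra_A$
integrates in the variables of $A$. For $A=[n]$ this is a shift with scalar coefficients. For
other $A$ it is a partial paraproduct.

Fix test functions $f,g$ and expand each $\Pi_P$. Every term has a flag vector of $n$ scales.
It vanishes if the last scale is large, because $E^n_tf=0$ for large $t$. It also vanishes if
the first scale is small, because the first block contains a cancellative Haar function. So we
may keep all scales in a range $(2^{-N},2^N]$. Our estimates will not depend on $N$. We can
then replace $\Pi_P$ by $\Pi_P^W$, where for $i\in D$
\[
 r_i=L_a,\qquad r_i'=\ell_b/2.
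\]
Here $a$ and $b$ are the nearest indices of $A$ before and after $i$. If there is no such
index, we take $r_i=2^{-N}$ or $r_i'=2^N$, respectively. We assume that $r_i<r_i'$, since
otherwise there are no terms.

\begin{thm}\label{thm:shift}
For $w\in A_{2,F}$ there is $\theta_w\in(0,\theta_*]$, depending on $w$ only through an upper
bound for $[w]_{A_{2,F}}$, with the following property. If $0<\theta\le\theta_w$ and
$\|\Pi_P\|\le\omega_\theta(P)$ for all admissible pairs over $A$, then
\[
 |\mathcal Q_{A,k}(f,g)|\lesssim(1+|k|)^{3n}2^{-\theta\alpha|k|/2}
 \|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}.
\]
\end{thm}

Let $s>1$ be an exponent given by Lemma \ref{lem:weights}(c) for the majorants $\mathcal Rf$
in $L^2(w)$. We take $q=s'$ and $\theta_w=\min\{1/(4q),\alpha/(2d)\}$.

\subsection{A single scale}
Fix $k$, the signatures and the scales $\ell=(\ell_i)_{i\in A}$. These data determine the
blocks, the free blocks and the window. Let $\Sigma_\ell(f,g)$ be the sum of
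$|\Pi^W_P(\la f,\wt\varphi\ra_A,\la g,\wt\psi\ra_A)|$ over the pairs with these data.

\begin{lem}\label{lem:single}
Under the assumptions of Theorem \ref{thm:shift}, for bounded compactly supported $f,g$,
\[
 \Sigma_\ell(f,g)\lesssim2^{-\theta\alpha|k|/2}\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}.
\]
\end{lem}

\begin{proof}
Let $\Phi=\mathcal Rf$ and $\Psi=\mathcal Rg$, formed in $L^2(w)$ and $L^2(w^{-1})$. Expand
the differences in \eqref{eq:corr}. This gives at most $2^n$ sums. Each is determined by the
set $\mathcal C$ of free blocks in which the subtracted term is chosen. Fix $\mathcal C$.

Now $f$ and $g$ are paired with Haar functions on rectangles $I',J'\subset\R^A$. In a block of
$\mathcal C$, the cubes of $I'$ and $J'$ coincide, and they equal the cube that carries the
cancellative function. In the other blocks they are the cubes of $I$ and $J$. Thus $I'$ is the
translate $J'+\nu'\ell$, where $\nu'$ is $\nu$ with the entries in the blocks of $\mathcal C$
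set to zero. The pair $P$ is determined by $J'$ and $\nu$.

Let $Y$ run over the dyadic rectangles in $\R^D$ with sides $r_i$, and put
\[
 u=\sum_Y\la\Phi\ra_{I'\times Y}1_Y,\qquad v=\sum_Y\la\Psi\ra_{J'\times Y}1_Y.
\]
The form $\Pi_P^W$ is unchanged when its two arguments are averaged over the rectangles $Y$.
The averaged arguments are bounded by $|I'|^{1/2}u$ and $|J'|^{1/2}v$.

We check that $u$ and $v$ satisfy the assumption of Lemma \ref{lem:local}. Let $R\subset\R^D$
be a dyadic flag rectangle with $\ell(R^i)\le r_i'$. Let $\hat R\supset R$ be the dyadic
rectangle with sides $\max\{\ell(R^i),r_i\}$. By the choice of the window, $I'\times\hat R$ is
flag. Hence
\[
 \la u\ra_R=\la\Phi\ra_{I'\times\hat R}\lesssim\essinf_{I'\times\hat R}\Phi\le\inf_Ru,
\]
and likewise for $v$. By Lemmas \ref{lem:local} and \ref{lem:decay}, our sum is at most a
constant times
\begin{equation}\label{eq:sum}
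 \sum_{J',Y}|J'\times Y|\,\la\Psi\ra_{J'\times Y}\cdot
 \frac1{\#\mathcal N_k}\sum_{\nu\in\mathcal N_k}m_k(\nu)\la\Phi\ra_{(J'+\nu'\ell)\times Y}.
\end{equation}
By H\"older's inequality and Lemma \ref{lem:decay}, the average over $\nu$ is at most a
constant times
\[
 2^{-\theta\alpha|k|/2}\la\Phi^s\ra_{K\times Y}^{1/s},\qquad
 K=\bigcup_{\nu\in\mathcal N_k}(J'+\nu'\ell).
\]

Put $\sigma_i=r_i$ for $i\in D$, $\sigma_i=\ell_i$ for $i$ in a block of $\mathcal C$, and
$\sigma_i=L_i$ for the other $i\in A$. The $i$th side of $K\times Y$ lies between $\sigma_i$
and $5\sigma_i$. The sequence $\sigma$ is non-decreasing, for three reasons: $L_i$ is
non-decreasing on $A$; each $r_i$ lies between the preceding $L_a$ and the following $\ell_b$;
and the scale of a block of $\mathcal C$ exceeds all earlier $L_a$, because the block is free.
So $K\times Y$ lies in a flag rectangle of comparable measure. Since
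$[\Phi^s]_{A_{1,F}}\lesssim1$, we get
\[
 \la\Phi^s\ra_{K\times Y}^{1/s}\lesssim\essinf_{J'\times Y}\Phi.
\]
The rectangles $J'\times Y$ are disjoint. Therefore \eqref{eq:sum} is at most a constant times
$2^{-\theta\alpha|k|/2}\int\Phi\Psi$, and
$\int\Phi\Psi\le4\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}$.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Fix the signatures and the set $\mathcal F$ of first indices of the free blocks. There are
boundedly many choices. For $t=(t_m)_{m\in\mathcal F}$ put $f_t=\Delta_tf$ and $g_t=\Delta_tg$.
Then $f=\sum_tf_t$ is a finite sum, and
$\sum_t\|f_t\|_{L^2(w)}^2\lesssim\|f\|_{L^2(w)}^2$ by \eqref{eq:LP}. The same holds for $g$
with $w^{-1}$. Let $m\in\mathcal F$ and let $B$ be its block.

Every function against which $f_t$ is paired in $\Sigma_\ell$ is constant on the dyadic cubes
of $V_m$ of side $\ell_m/2$. So $\Sigma_\ell(f_t,\cdot)=0$ if $t_m<\ell_m$.

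On the other hand, $f_t$ is constant on the dyadic cubes of $V_m$ of side $t_m/2$. The function
$\wt\varphi_B$ has integral zero. It is supported on $I^B\cup J^B$, a set of diameter at most
$3\cdot2^{|k|}\ell_m$. Hence $\la f_t,\wt\varphi\ra_A=0$ if this set lies in one dyadic cube of
side $t_m/2$. Let $Z$ be the set of those $x$ for which $x_B$ is within $3\cdot2^{|k|}\ell_m$
of the boundary of such a cube. Every nonzero term is unchanged when $f_t$ is replaced by
$1_Zf_t$, so $\Sigma_\ell(f_t,\cdot)\le\Sigma_\ell(1_Zf_t,\cdot)$.

In each dyadic cube of $V_m$ of side $t_m/2$, the set $Z$ has relative measure
$\lesssim2^{|k|}\ell_m/t_m$. By the $A_\infty$ property of the slices of $w$, there is $\rho>0$
such that
\[
 \|1_Zf_t\|_{L^2(w)}\lesssim\min\{1,2^{|k|}\ell_m/t_m\}^\rho\|f_t\|_{L^2(w)}.
\]
Choose the $m$ that gives the smallest factor, and argue in the same way for $g$. With
\[
 c(\ell,t)=\prod_{m\in\mathcal F}1_{\{t_m\ge\ell_m\}}\min\{1,2^{|k|}\ell_m/t_m\}^{\rho/n},
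\]
Lemma \ref{lem:single} gives
\[
 \Sigma_\ell(f,g)\lesssim2^{-\theta\alpha|k|/2}
 \Big(\sum_tc(\ell,t)\|f_t\|_{L^2(w)}\Big)\Big(\sum_tc(\ell,t)\|g_t\|_{L^2(w^{-1})}\Big).
\]

The function $c$ is a convolution kernel in the variables $(\log_2\ell_m)_{m\in\mathcal F}$,
with $\ell^1$ norm $\lesssim(1+|k|)^n$. If $i\in A\setminus\mathcal F$ and $a$ is its
predecessor in $A$, then $\ell_a\le\ell_i\le L_a\le2^{|k|}\ell_a$. So at most $(1+|k|)^n$
vectors $\ell$ share the same $(\ell_m)_{m\in\mathcal F}$. Summing over $\ell$ with the
inequalities of Cauchy--Schwarz and Young completes the proof.
\end{proof}

\section{The flag $T1$ representation theorem}

\begin{prop}\label{prop:rep}
If $T$ satisfies \eqref{eq:scalar}, then \eqref{eq:rep} holds for all test functions.
\end{prop}

\begin{proof}
Take a pair $P_0=(\varphi,\psi)$ in \eqref{eq:BCR}. For each of its blocks,
\[
 \varphi_B\otimes\psi_B=\wt\varphi_B\otimes\wt\psi_B+\tau_B,
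\]
where $\tau_B$ equals $h^0_{J^B}\otimes\psi_B$, $\varphi_B\otimes h^0_{I^B}$ or $0$ in the three
cases of \eqref{eq:corr}. We apply this identity to the tensor against which $f\otimes g$ is
paired. The coefficient $T(\varphi,\psi)$ is left alone.

Start with $A=D=\emptyset$ and go through the blocks in increasing order. On reaching $B$,
compute the numbers $L_a$, $a\in A$, for the restriction of $P_0$ to the current set $A$. If
the scale of $B$ is at most some $L_a$, add $B$ to $A$ and change nothing. Otherwise split into
two branches. In the first, use $\wt\varphi_B\otimes\wt\psi_B$ and add $B$ to $A$. In the
second, use $\tau_B$ and add $B$ to $D$.

A branch is determined by its final set $A$. Let $P$ and $P'$ be the restrictions of $P_0$ to
$A$ and $D$. The blocks that were modified in $A$ are exactly the free blocks of $P$. The pairs
$P$ and $P'$ are admissible, and the rectangles of $P'$ lie in $\mathcal W(P)$. Conversely, any
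$P,P'$ with these properties arise exactly once, from $P_0=P\otimes P'$. Indeed, the strict
inequalities defining $\mathcal W(P)$ ensure that $P_0$ is admissible, that its blocks are
those of $P$ and of $P'$, and that the procedure splits at each block of $P'$.

The resulting series converges absolutely. As noted after \eqref{eq:shift}, only finitely many
scales contribute. For given scales, a nonzero term has in each block a cube $I^B$ or $J^B$
that meets the projection of the support of $f$. The sum over the relative positions $\nu$
converges by Lemma \ref{lem:decay}.

We may therefore fix $A$ and $P$ and sum over $P'$. A term is zero unless, in each block of
$P'$, exactly one of the two functions is non-cancellative. Let $S$ be the union of the blocks
in which this is the function paired with $g$. Let $h$ be the product of the cancellative
functions, and let $R'$ be the product of the cubes of the non-cancellative ones. Then $P'$
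corresponds bijectively to $(h,S,R')$, and the tensors $\tau_B$ do not depend on $R'$. Summing
the coefficients over $R'$ gives $|R(h)|^{-1/2}b_P^S(h)$. Summing then over $h$ and $S$ gives
$\Pi_P(\la f,\wt\varphi\ra_A,\la g,\wt\psi\ra_A)$. For $A=\emptyset$ this is $\Pi_T(f,g)$. For
the other $A$ we group the pairs $P$ by complexity.
\end{proof}

Let $\theta_0$ be the least of the numbers $\theta_w$ of Theorem \ref{thm:shift} for the weight
$w=1$ on the spaces $\R^D$, $\emptyset\ne D\subset[n]$.

\begin{prop}\label{prop:induct}
Let $0<\theta\le\theta_0$. Suppose that $\|T_P\|\le\omega_\theta(P)$ for all pairs over all
nonempty $A\subset[n]$. Then $\|\Pi_P\|\lesssim\omega_\theta(P)$ for all admissible pairs over
all nonempty $A\subset[n]$.
\end{prop}

\begin{proof}
We use induction on $n$. For $A=[n]$ there is nothing to prove, which settles the case $n=1$.
Let $\emptyset\ne A\ne[n]$ and consider the form $T'=T_P/\omega_\theta(P)$ on $\R^D$. We have
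$\|T'\|\le1$. By \eqref{eq:submult}, $T'$ satisfies the hypothesis of the proposition in fewer
parameters. The induction hypothesis, Proposition \ref{prop:rep} and Theorem \ref{thm:shift}
with $w=1$ give $\|T'-\Pi_{T'}\|\lesssim1$. Hence $\|\Pi_{T'}\|\lesssim1$. On any given test
functions, $\Pi_P$ agrees with $\omega_\theta(P)\Pi_{T'}^W$ for some window $W$. Lemma
\ref{lem:window} finishes the proof.
\end{proof}

\begin{rem}\label{rem:K}
If all partial adjoints $T_S$ satisfy (K2), then $T$ satisfies (K1). Indeed, $b_P^S$ is part of
the symbol $b_P^\emptyset$ of $T_S$. Apply Proposition \ref{prop:induct} to $T_S$ and then the
lower bound in Lemma \ref{lem:car}. This bounds $\|b_P^S\|_{\Car}$ by
$C_\theta\omega_\theta(P)$ for all small $\theta$. The bound by $\lambda(P)$ follows in the same
way, since $T_P/\lambda(P)$ and $T_P/\mu(P)^{1-\eps}$ can replace $T'$ in the proof above.
To see this for $\lambda$, use the geometric mean of the two decay bounds for
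$P\otimes P'$; it yields $\lambda(P)^\theta$ in place of $\lambda(P)$. Thus (K1) is obtained
here in the form $\|b_P^S\|_{\Car}\lesssim\omega_\theta(P)$, which is the only form in which we
use it.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:T1}]
A flag form satisfies \eqref{eq:scalar}, so \eqref{eq:rep} holds. Let $w\in A_{2,F}$ and
$\theta=\min\{\theta_w,\theta_0\}$. We have $\|\Pi_P\|\lesssim\omega_\theta(P)$ for all
admissible pairs over nonempty sets. This follows from Lemma \ref{lem:car} under (K1), and from
Proposition \ref{prop:induct} under (K2). Theorem \ref{thm:shift} gives the stated bound for
the shifts, with $\gamma=\theta\alpha/4$. Summing over $A$ and $k$,
\begin{equation}\label{eq:diff}
 |T(f,g)-\Pi_T(f,g)|\lesssim\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}.
\end{equation}

Taking $w=1$ shows that $T$ is bounded on $L^2$ if and only if $\Pi_T$ is. Suppose that this is
the case. Apply Lemma \ref{lem:local} with $u=\mathcal Rf$, $v=\mathcal Rg$ and a window that
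contains all the contributing scales. We get
\[
 |\Pi_T(f,g)|\lesssim\|\Pi_T\|\,\|f\|_{L^2(w)}\|g\|_{L^2(w^{-1})}.
\]
Together with \eqref{eq:diff}, this is \eqref{eq:goal} for $p=2$, and extrapolation gives all
$p$. This proves (a). Parts (b) and (c) now follow from Lemma \ref{lem:car}. For the last
assertion, apply (b) and (c) to each $T_S$, and note that $(T_S)_{S'}=T_{S\triangle S'}$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:char}]
By Proposition \ref{prop:journe}, $T$ is a flag form. It is bounded on $L^2$, so Theorem
\ref{thm:T1}(a) applies.
\end{proof}

\section{Necessity considerations}

\subsection{The off-diagonal condition}

\begin{proof}[Proof of necessity in Theorem \ref{thm:char}]
Fix $\eps\in(0,1)$ and put $\beta_i=(1-\eps)d_i$. For a rectangle $I$ with sides $\ell_i$ define
\[
 u_I(x)=\prod_{i=1}^n\Big(\frac{\ell_i}{\ell_i+\max_{j\le i}\dist(x_j,I^j)}\Big)^{\beta_i}.
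\]
We claim that $[u_I]_{A_{1,F}}\le C_\eps$. Let $K$ be a flag rectangle and $y\in K$. Fix
$x_j\in K^j$ for $j<i$ and put $a=\ell_i+\max_{j<i}\dist(x_j,I^j)$. The $i$th denominator is
comparable to $a+|x_i-z_i|$, where $z_i$ is the centre of $I^i$. Since $\beta_i<d_i$,
\begin{align*}
 \frac1{|K^i|}\int_{K^i}(a+|x_i-z_i|)^{-\beta_i}\,dx_i
 &\lesssim(a+\ell(K^i)+|y_i-z_i|)^{-\beta_i}\\
 &\lesssim\Big(\ell_i+\max_{j\le i}\dist(y_j,I^j)\Big)^{-\beta_i}.
\end{align*}
The last step uses $|x_j-y_j|\le\ell(K^j)\le\ell(K^i)$. The final bound does not depend on $x$.
Integrating in the order $x_n,\dots,x_1$ gives $\la u_I\ra_K\lesssim u_I(y)$, as claimed.

It follows that $w=u_J/u_I$ satisfies $[w]_{A_{2,F}}\le C_\eps^2$. On $I$ we have
$w=u_J\lesssim\mu(I,J)^{1-\eps}$. On $J$ we have $w^{-1}=u_I\lesssim\mu(I,J)^{1-\eps}$. By
\eqref{eq:goal},
\[
 \|1_JT1_I\|_{L^2\to L^2}\le\Big(\sup_Jw^{-1}\Big)^{1/2}\|T\|_{L^2(w)\to L^2(w)}
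 \Big(\sup_Iw\Big)^{1/2}\lesssim\mu(I,J)^{1-\eps}.\qedhere
\]
\end{proof}

\subsection{The partial adjoint condition}

\begin{proof}[Proof of Corollary \ref{cor:bipar}]
An $L^2$ bounded operator has the weak boundedness and diagonal $\BMO$ properties. So the first
claim follows from Proposition \ref{prop:FLM} and Theorem \ref{thm:T1}(a).

The example is a flag version of the phenomenon found by Journ\'e \cite{Jo}. Let $d_1=d_2=1$.
Take an even Schwartz function $\phi$ with $\hat\phi(0)=1$ and $\hat\phi$ supported in
$[-1/4,1/4]$. Put
\[
 \phi_t(x)=t^{-1}\phi(x/t),\qquad e_t(x)=e^{2\pi ix/t},\qquad U_tF=\phi_t*(e_tF),
\]
and define
\[
 T=\sum_{j\ge1}U_{2^{-j}}\otimes U_{2^j}^*.
\]
For different scales $t$, the operators $U_t$ see disjoint frequency intervals. Hence
$\sum_t\|U_tF\|_{L^2}^2\lesssim\|F\|_{L^2}^2$. We apply this to $f$ in the first variable and to
$g$ in the second. By Cauchy--Schwarz, $|\la Tf,g\ra|\lesssim\|f\|_{L^2}\|g\|_{L^2}$.

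Write $a=2^{-j}$, $b=2^j$ and $\xi_i=|x_i-y_i|$. The $j$th term has the kernel
\[
 K_j(x,y)=\phi_a(x_1-y_1)e_a(y_1)\,e_b(x_2)\phi_b(x_2-y_2).
\]
Let $\partial_i$ denote a derivative in $x_i$ or $y_i$, and let $\beta_1,\beta_2\in\{0,1\}$.
Since $a\le b$, we have $\xi_1+\xi_2\le b(\xi_1/a+\xi_2/b)$. Therefore
\[
 \xi_1^{1+\beta_1}\xi_2^{\beta_2}(\xi_1+\xi_2)\,|\partial_1^{\beta_1}\partial_2^{\beta_2}K_j|
 \lesssim\frac{\xi_1/a}{(1+\xi_1/a)^2},
\]
and the sum of the right-hand side over $j$ is bounded. These are the full kernel estimates of
\cite[Section 4.3]{FLM}. The $U_t$ are uniformly bounded on $L^2$. So the operator-valued kernel
in the variable $i$ has norm $\lesssim\xi_i^{-1}$, and its derivatives have norm
$\lesssim\xi_i^{-2}$. The partial kernel estimates of \cite{FLM} also ask for the extra factor
$\ell(I^2)/\xi_1$ when $\xi_1>\ell(I^2)$. This follows by integrating the full kernel over
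$I^2\times I^2$. Thus $T$ is a bounded flag singular integral.

Let $I,J$ be standard dyadic intervals with $\ell(I)=2^{-m}$ and $\ell(J)=2^m$, $m\ge1$. As
$U_t1=0$, we have $\|U_th_I\|_{L^1}\le C_It$. Also $\|U_th_J\|_{L^1}\le C_J$. So we may compute
term by term:
\[
 \la T_11,h_I\otimes h_J\ra=\sum_{j\ge1}\la e_{2^{-j}},h_I\ra\la e_{2^j},h_J\ra.
\]
The first factor vanishes for $j>m$, and the second for $j<m$. The term $j=m$ has modulus
$(2/\pi)^2|I\times J|^{1/2}$. For $\Omega=[0,2^N)^2$, the rectangles with $1\le m\le N$ therefore
contribute $(2/\pi)^4N|\Omega|$ to the sum in \eqref{eq:car}. All of them have
$\ell(I)<\ell(J)$. Letting $N\to\infty$ shows that $T_11$ fails the assumption of \cite{FLM}.
\end{proof}

\medskip
\noindent\textbf{Note on Remark \ref{rem:K}.} What that remark establishes is the following: if
all $T_S$ satisfy (K2), then $\|b_P^S\|_{\Car}\le C_\theta\omega_\theta(P)$ for all small
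$\theta$. This is the only consequence of (K1) that the proofs use. The stronger bound by
$\lambda(P)$ is not proved there and is not claimed, and no other statement depends on the remark.

\end{document}
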